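# Pinning and the spectral stability condition for lattice solitons of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive lattice soliton is stable when it satisfies a slope condition and a spectral condition. Sivan, Fibich, Ilan and Weinstein proposed that the spectral condition generically holds at lattice minima and fails at maxima and saddles. We prove nonperturbative versions of this rule for lattices whose Fourier coefficients have one sign. This class contains sinusoidal lattices of any depth, as well as quasicrystal and defect lattices. At every width, ground states are centered exactly at a global minimum and have no drift instability. All energy minimizers satisfy the spectral condition. In one dimension the ground state is unique up to lattice translations and always satisfies this condition. For wide solitons in lattices with cubic symmetry we also treat maxima and saddles, and determine the sign and exact exponential rate of each drift eigenvalue.

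## I. Introduction

A lattice breaks the translation invariance of the nonlinear Schrödinger (NLS) equation. The zero eigenvalues associated with translations then move, and their signs decide whether a soliton stays in place or drifts away. Sivan, Fibich, Ilan and Weinstein [1] organized the stability theory of positive solitons around this mechanism. Their rule QL3 says that these eigenvalues are generically positive at a minimum of the potential, and that at least one is negative at a maximum or saddle.

The rule is difficult to prove. At intermediate widths and depths there is no small parameter. For wide solitons the eigenvalues vanish to all algebraic orders.

Here we study the problem in Fourier space, where the energy resembles that of a ferromagnet. Odd perturbations rotate the phase of $\hat u$, and their second variation is a sum of squares. Even perturbations change the modulus of $\hat u$, and are controlled by a correlation inequality. Neither argument needs a small parameter. The sum of squares is also accurate enough to give a sharp lower bound on the exponentially small eigenvalues.

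## II. Model, notation and definitions

We consider

$$iA_z+\Delta A+b(x)|A|^{2\sigma}A-V(x)A=0,\qquad x\in\mathbb R^d. \tag{1}$$

Either $d\le2$ and $\sigma$ is a positive integer, or $d=3$ and $\sigma=1$. Set $p=2\sigma+1$, $n=p+1$, $H=-\Delta+V$ and $\mu_{BE}=\inf\operatorname{spec}H$. We write $(\cdot,\cdot)$ for the $L^2$ product and use the convention $f(x)=\int\hat f(k)e^{ik\cdot x}dk$.

**Definition.** The lattice is of *positive type* if $\inf b>0$ and

$$V(x)=-\int e^{iq\cdot x}d\nu(q),\qquad b(x)=\int e^{iq\cdot x}d\beta(q),$$

where $\nu,\beta$ are finite, even, nonnegative measures whose supports together span $\mathbb R^d$.

We assume this throughout. Adding a constant to $V$ only shifts the propagation constant. The basic example is

$$V=-v\sum_{j=1}^d\cos2\pi x_j,\qquad b=1,\qquad v>0. \tag{2}$$

The mean of $b$ is $\beta(\{0\})$, which is therefore positive. Let $\Gamma$ be the set of $y$ such that $q\cdot y\in2\pi\mathbb Z$ on both supports. It is the discrete group of common periods of $V$ and $b$. It is also the set of points where $V$ attains its global minimum and $b$ its global maximum.

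A *soliton* is a solution $u(x)e^{-i\mu z}$ with $\mu<\mu_{BE}$ and $0<u\in H^1$. Thus

$$(H-\mu)u=bu^p. \tag{3}$$

It is a *ground state* if it minimizes

$$J(f)=\frac{((H-\mu)f,f)}{(\int bf^n)^{2/n}}.$$

It is an *energy minimizer* if it minimizes $E(f)=(Hf,f)-\frac2n\int b|f|^n$ at fixed power $P=\|f\|_2^2$. We call it *pinned* if $\hat u>0$ everywhere. A pinned soliton is even and has its strict global maximum at the origin. Orbital stability is understood in $H^1$ and modulo phase only, so that it excludes drift.

The linearization of (1) at a soliton is $f_z=L_-h$, $h_z=-L_+f$, where

$$L_-=H-\mu-bu^{p-1},\qquad L_+=H-\mu-pbu^{p-1}.$$

We use the following standard facts. The essential spectra of $L_\pm$ lie in $[\mu_{BE}-\mu,\infty)$. The soliton and all eigenfunctions below this threshold belong to $H^2$ and decay exponentially, so their Fourier transforms are continuous and integrable. Also $L_-\ge0$, $\ker L_-=\operatorname{span}u$, and $(L_+u,u)<0$. In a given symmetry class, put

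$$-\Omega^2=\inf_{f\perp u}\frac{(L_+f,f)}{(L_-^{-1}f,f)}. \tag{4}$$

If this infimum is negative, it is attained and gives a mode growing like $e^{|\Omega|z}$ [2].

## III. The spectral condition: overview and results

The *slope condition* is $dP/d\mu<0$. The *spectral condition* is that $L_+$ has exactly one negative eigenvalue and no kernel. By Theorem III.1 of [1], the two together imply orbital stability, while a positive slope or a second negative eigenvalue implies instability. That theorem leaves open the case of a kernel.

The spectral condition has been verified for narrow solitons [3] and weak potentials [4]. For wide solitons the profile is known from homogenization [5]. Their drift eigenvalues have been computed in one dimension by formal asymptotics [6,7], with a Stokes constant that is evaluated numerically. Rigorous splitting formulas for forced oscillators likewise contain constants whose nonvanishing must be checked separately [8]. Outside these limits, nondegeneracy in a periodic medium is usually assumed [9] or obtained after perturbing the potential [10].

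Our first results hold at all widths and depths.

**Theorem 1.**

1. Ground states exist for every $\mu<\mu_{BE}$. Every ground state and every energy minimizer has the form $u(\cdot-y)$, with $u$ pinned and $y\in\Gamma$.
2. At every pinned soliton, $L_+$ is bounded below by a positive constant on odd functions.

**Theorem 2.** Let $u$ be pinned.

1. If $L_+\ge0$ on $u^\perp$, then $u$ satisfies the spectral condition. In particular, every energy minimizer does. If $L_+$ is not nonnegative on $u^\perp$, there is an exponentially growing even mode.
2. If $d=1$, the spectral condition always holds, and there is exactly one pinned soliton for each $\mu<\mu_{BE}$.

Thus a pinned soliton can have a kernel only if it is already linearly unstable.

**Corollary 3.** Let $\sigma=1$, $b=1$ and let $V$ be periodic. If $d=1$, let $P>0$ be arbitrary. If $d=2$, let $P_*<P<P_c$, where $P_c$ is the critical power for collapse and $P_*<P_c$ is a threshold depending on $V$. Then energy minimizers of power $P$ exist, they are finite in number modulo $\Gamma$, and each one is orbitally stable.

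For wide solitons we make an additional assumption, which (2) satisfies.

**(C)** $b=1$, $V$ is $\mathbb Z^d$-periodic and invariant under permutations and sign changes of the coordinates, and $\nu(\{2\pi e_1\})>0$.

Let $w>0$ be the periodic solution of $Hw=\mu_{BE}w$ with cell average $\langle w^2\rangle=1$. Let $D>0$ be the homogenized coefficient of $-\nabla\cdot w^2\nabla$, which is scalar by symmetry, and let $g=\langle w^n\rangle$. Denote by $Q$ the positive radial decaying solution of

$$-D\Delta Q+Q=gQ^p.$$

We show below that

$$a=-\lim_{|k|\to\infty}|k|^{-1}\log\hat Q(k) \tag{5}$$

exists and lies in $(0,\infty)$. For $d=1$, the explicit formula for $Q$ gives $a=\pi\sqrt D/(2\sigma)$.

**Theorem 4.** Assume (C), and let $\mu=\mu_{BE}-\varepsilon^2$ with $\varepsilon$ small. For each $\xi\in\{0,\frac12\}^d$ there is a soliton

$$u_\xi(x)=\varepsilon^{1/\sigma}w(x)\,[Q(\varepsilon(x-\xi))+o(1)],$$

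even in each $x_j-\xi_j$. The soliton $u_0$ is the unique ground state modulo $\mathbb Z^d$.

For some $c>0$, the spectrum of $L_+$ at $u_\xi$ below $c\varepsilon^2$ consists of one negative eigenvalue of order $\varepsilon^2$ and the $d$ eigenvalues

$$\lambda_j=\cos(2\pi\xi_j)\,\exp\Big(-\frac{2\pi a+o(1)}{\varepsilon}\Big). \tag{6}$$

The corresponding eigenfunction $f_j$ is odd in $x_j-\xi_j$ and even in the other centered coordinates. In this symmetry class,

$$\Omega_j^2=-(1+o(1))\,C_j\lambda_j,\qquad C_j=\frac{(f_j,f_j)}{(L_-^{-1}f_j,f_j)}\asymp\varepsilon^2. \tag{7}$$

Hence $u_0$ satisfies the spectral condition and the other $2^d-1$ solitons are unstable. Equation (7) justifies, in this regime, the drift rate proposed in [1,11].

## IV. Qualitative approach: pinning and drift

### A. Proof of Theorem 1, part 1

For real $f\in H^1$, define $f^\sharp$ by $\widehat{f^\sharp}=|\hat f|$. This rearrangement and the analysis of its equality case follow Lenzmann and Sok [12] and Bugiera, Lenzmann and Sok [13]. We have

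$$-\int Vf^2=(2\pi)^d\!\int\hat f^{*2}\,d\nu,\qquad \int bf^n=(2\pi)^d\!\int\hat f^{*n}\,d\beta. \tag{8}$$

The convolutions converge absolutely, since $\hat f\in L^2\cap L^{n/(n-1)}$. Replacing $f$ by $f^\sharp$ preserves $\|f\|_2$ and $\|\nabla f\|_2$, and does not decrease either quantity in (8).

Take a minimizing sequence for $J$ with $\hat f_j\ge0$ and $\int bf_j^n=1$. It is bounded in $H^1$. Lions' lemma [14] gives points $y_j$ such that

$$\int f_j^2e^{-|x-y_j|^2}dx\ge c>0.$$

Both $f_j^2$ and the Gaussian have nonnegative transforms, so the bound also holds with $y_j=0$. A subsequence therefore has a weak limit $f\ne0$. With $m=\int bf^n$, the Brezis–Lieb lemma gives $1\ge m^{2/n}+(1-m)^{2/n}$. Hence $m=1$, and a multiple of $|f|$ is a ground state.

Now let $u$ be a ground state or an energy minimizer. Then $u^\sharp$ is also a minimizer, and both quantities in (8) agree for $u$ and $u^\sharp$. The Lagrange multipliers therefore agree, and $\phi=|\hat u|$ satisfies

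$$(|k|^2-\mu)\phi=\nu*\phi+\beta*\phi^{*p}\ge\beta(\{0\})\,\phi^{*p}.$$

Since $u>0$, we have $\phi>0$ near the origin. By this inequality, positivity on a centered ball extends to a ball $p$ times as large. Thus $\phi>0$ everywhere.

Write $\hat u=\phi e^{i\vartheta}$ with $\vartheta$ continuous and odd. Equality in (8) at the atom $q=0$ of $\beta$ gives $\sum_{i=1}^n\vartheta(k_i)\in2\pi\mathbb Z$ whenever $\sum k_i=0$. By continuity the sum is zero. Hence $\vartheta$ is additive, so $\vartheta(k)=-k\cdot y$ for some $y$. Equality in the rest of (8) forces $\cos(q\cdot y)=1$ on both supports, that is, $y\in\Gamma$. ∎

### B. Proof of Theorem 1, part 2

**Lemma 5.** Let $u$ be pinned and $\phi=\hat u$. For real odd $f\in H^1$, write $\hat f=i\phi\theta$, so that $\theta$ is real and odd. Put

$$I_m(q)=\int_{k_1+\dots+k_m=q}\Big(\sum_{i=1}^m\theta(k_i)\Big)^2\prod_{i=1}^m\phi(k_i)\;dk_1\cdots dk_{m-1}.$$

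Then

$$(2\pi)^{-d}(L_+f,f)\ge\frac12\int I_2\,d\nu+\frac1n\int I_n\,d\beta, \tag{9}$$

with equality when $\theta$ is bounded.

*Proof.* For bounded $\theta$, define real functions $u_s$ by $\hat u_s=\phi e^{is\theta}$. The soliton is a critical point of

$$S(v)=\tfrac12((H-\mu)v,v)-\tfrac1n\int bv^n,$$

so $\partial_s^2S(u_s)|_{s=0}=(L_+f,f)$. The kinetic energy and power of $u_s$ are constant. In (8), $s$ enters only through the factors $\cos(s\sum\theta(k_i))$. Differentiating twice gives equality in (9).

For general $\theta$, truncate at $\pm N$. The corresponding functions converge to $f$ in $H^1$, and Fatou's lemma applies. ∎

Suppose the bottom of the odd spectrum of $L_+$ is nonpositive. It is then an eigenvalue, and a corresponding real eigenfunction has continuous $\theta$. Both integrals in (9) must vanish. From $I_n(0)=0$ we get that $\theta$ is additive, so $\theta(k)=k\cdot y$. The remaining terms give $q\cdot y=0$ on both supports. Hence $y=0$, a contradiction. ∎

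The linearized flow preserves parity and conserves $(L_+f,f)+(L_-h,h)$. Its odd part is therefore bounded for all $z$, and so is the linearized center of mass $2P^{-1}\int xuf$.

## V. Qualitative approach: even perturbations

### A. A correlation inequality

Let $u$ be pinned, let $\Pi$ be the orthogonal projection onto $u^\perp$, and set $\psi_k=\Pi(u\cos k\cdot x)$.

**Lemma 6.** $G(k,q):=(\psi_k,L_-^{-1}\psi_q)>0$ for almost every $(k,q)$.

The proof uses Ginibre's duplication of variables [15]. Miyao [16] developed such inequalities for linear Schrödinger operators.

*Proof.* Write $L_-=-\Delta-\mu-W$. Then $W=bu^{p-1}-V=\int\cos(q\cdot x)\,d\omega(q)$ for a finite measure $\omega\ge0$. On $\mathbb R^{2d}$ let

$$\mathbb L=L_-\otimes1+1\otimes L_-,\qquad \Psi=u(x)u(y),$$

and put $x=s+t$, $y=s-t$.

Let $\mathcal C$ be the closed convex cone of real $F(s,t)\in L^2$ that are kernels of positive semidefinite operators. Any two elements of $\mathcal C$ have nonnegative inner product. The cone is preserved by the heat semigroup of $\Delta_s+\Delta_t$, and by multiplication by $\rho(s)\rho(t)$ for bounded real $\rho$. Since

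$$W(x)+W(y)=2\int\cos(q\cdot s)\cos(q\cdot t)\,d\omega(q),$$

the exponential series and Trotter's formula show that $e^{-\tau\mathbb L}$ preserves $\mathcal C$. Applying this semigroup to $e^{-|s|^2-|t|^2}$ and letting $\tau\to\infty$ gives $\Psi\in\mathcal C$. Hence

$$\Psi_k=(\cos k\cdot y-\cos k\cdot x)\Psi=2\sin(k\cdot s)\sin(k\cdot t)\,\Psi\in\mathcal C.$$

Expanding the inner product in the variables $x,y$, we obtain

$$0\le(\Psi_k,e^{-\tau\mathbb L}\Psi_q)=2P\,(\psi_k,e^{-\tau L_-}\psi_q).$$

Integration over $\tau>0$ gives $G\ge0$. The function $G$ is real analytic because $u$ decays exponentially, and $G(k,k)>0$ for $k\ne0$. Its zero set therefore has measure zero. ∎

### B. Proof of Theorem 2, part 1

If $L_+$ has a negative direction in $u^\perp$, it has an even one by Theorem 1. Then (4) gives an even growing mode.

Assume instead that $L_+\ge0$ on $u^\perp$. Then $L_+$ has exactly one negative eigenvalue. Suppose $L_+f=0$ with $f$ real and nonzero. By Theorem 1, $f$ is even. Also $f\perp u$, since otherwise some $u-tf$ would be a negative direction in $u^\perp$.

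Put

$$B=(p-1)bu^{p-3},\qquad \chi\eta=uL_-^{-1}\Pi(u\eta).$$

Then $L_+=L_--Bu^2$, and $\hat B$ is a nonzero finite nonnegative measure. Testing $L_+$ on $L_-^{-1}\Pi(u\eta)\in u^\perp$ gives

$$(\eta-B\chi\eta,\chi\eta)\ge0\qquad\text{for all real }\eta\in L^2. \tag{10}$$

For even $\eta$ with $\hat\eta\in L^1$ we have

$$\widehat{\chi\eta}(k)=(2\pi)^{-d}\int G(k,q)\hat\eta(q)\,dq.$$

Let $h=Buf$. Then $L_-f=uh$, so $\chi h=uf$ and $h=B\chi h$. Suppose the real function $\hat h$ takes both signs, and take $\eta=h^\sharp$. Lemma 6 gives $\widehat{\chi\eta}>|\widehat{\chi h}|$ almost everywhere. Convolving with $\hat B$ gives

$$\widehat{B\chi\eta}>|\hat h|=\hat\eta\quad\text{almost everywhere}.$$

By Plancherel's theorem this contradicts (10).

Thus $\hat h$ has one sign. Since $\widehat{u^2}>0$, it follows that $(h,u^2)\neq0$. But $(h,u^2)=(L_-f,u)=0$. Hence $\ker L_+=\{0\}$. ∎

### C. Proof of Theorem 2, part 2

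Let $M$ be a Schrödinger operator on $\mathbb R$ with a bounded even potential, and suppose $M$ is strictly positive on odd functions. An eigenfunction $f$ with nonpositive eigenvalue is then even. It also has no zeros. Indeed, if $f(x_0)=0$ with $x_0\ge0$, then $\operatorname{sgn}(x)f(x)\mathbf 1_{|x|>x_0}$ is a nonzero odd function with nonpositive quadratic form.

Taking $M=L_+$, we see that only the lowest eigenvalue can be nonpositive. It is negative, so the spectral condition holds.

If $u_1\ne u_2$ are pinned solitons with the same $\mu$, their difference is a zero mode of

$$M=H-\mu-pb\int_0^1(tu_1+(1-t)u_2)^{p-1}dt.$$

By convexity, $M\ge\frac12(L_+[u_1]+L_+[u_2])$, which is strictly positive on odd functions. So $u_1-u_2$ has one sign. This contradicts the identity $\int bu_1u_2(u_1^{p-1}-u_2^{p-1})=0$, which follows from (3). ∎

### D. Proof of Corollary 3

Let $e(P)=\inf E-\mu_{BE}P$, the infimum being taken at power $P$. Scaling the amplitude shows that $e(tP)<t\,e(P)$ for $t>1$ whenever $-\infty<e(P)<0$.

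For $d=1$, a normalized cutoff of the periodic ground state at scale $r$ gives $e(P)\le Cr^{-2}-cr^{-1}$, which is negative for large $r$. For $d=2$, concentrating the Townes profile at the origin gives $E\to V(0)P_c<\mu_{BE}P_c$. Slightly reducing the amplitude of one such function gives $e(P)<0$ on an interval $(P_*,P_c)$.

In these ranges minimizing sequences are bounded in $H^1$, by the Gagliardo–Nirenberg inequality. The inequality $e(P)<0$ excludes vanishing, and the scaling inequality excludes splitting. Hence minimizing sequences are precompact modulo $\Gamma$, and the set of all minimizers is stable [14,17]. Each minimizer is positive up to a constant phase.

We next show that positive minimizers are isolated. Analyticity is used for the same purpose in [18]. By Theorem 2 and the implicit function theorem, the real solutions near a minimizer form an analytic branch $u_\mu$. If the minimizer is not isolated, then $P(\mu)$ is constant on this branch. So is $E$, because $dE/d\mu=\mu\,dP/d\mu$. The whole local branch then consists of nonisolated minimizers. The propagation constants of nonisolated minimizers thus form a set that is both open and compact, hence empty.

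It follows that there are finitely many positive minimizers modulo $\Gamma$, and that their phase orbits are uniformly separated. A continuous trajectory that stays near their union stays near a single orbit. ∎

## VI. Quantitative approach: wide solitons

We now prove Theorem 4. Put $X=\varepsilon x$ and $u=\varepsilon^{1/\sigma}w(x)U(X)$. For periodic $\rho$ write $\rho_\varepsilon(X)=\rho(X/\varepsilon)$. Equation (3) becomes

$$U=K_\varepsilon U^p,\qquad K_\varepsilon=R_\varepsilon w_\varepsilon^n,\qquad R_\varepsilon=(-\nabla\cdot w_\varepsilon^2\nabla+w_\varepsilon^2)^{-1}.$$

Let $R_0=(1-D\Delta)^{-1}$ and $\mathcal L_0=1-D\Delta-pgQ^{p-1}$. The profile $Q$ is unique, and $\mathcal L_0$ has one negative eigenvalue and kernel spanned by the $\partial_jQ$ [19].

We work in the Banach algebra $Y=H^{1/2}\cap L^\infty$. For bounded periodic $\rho$,

$$\|\rho_\varepsilon-\langle\rho\rangle\|_{H^{1/2}\to H^{-1/2}}\to0,\qquad \|R_\varepsilon\rho_\varepsilon-\langle\rho\rangle R_0\|_{Y\to Y}\to0. \tag{11}$$

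To see this, write $\rho-\langle\rho\rangle$ as the divergence of a bounded periodic field. Multiplication by $\rho_\varepsilon-\langle\rho\rangle$ is then $O(\varepsilon)$ from $H^1$ to $H^{-1}$, and interpolation gives the first limit.

The homogenization estimate of Birman and Suslina [20] is $\|R_\varepsilon-R_0\|_{L^2\to L^2}=O(\varepsilon)$. With the first limit, it gives the second in the norm $Y\to L^2$. By the energy estimate, the maximum principle and the De Giorgi–Nash theorem, images of the unit ball of $Y$ are uniformly bounded in $H^1$ and in a Hölder space. Interpolation completes the proof of (11).

### A. The constant $a$

Suppose a positive continuous function $\Phi$ satisfies

$$\Phi\ge c\,(1+|k|^2)^{-1}\Phi^{*p}, \tag{12}$$

and let $\ell(t)=-\log\min_{|k|\le t}\Phi$. For $s,t\ge1$ and $|k|\le s+t$, restrict the convolution to $|k_1|\le s$, $|k_2|\le t$ and $|k_i|\le1$ for $i\ge3$. The measure of this set is bounded below. Hence

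$$\ell(s+t)\le\ell(s)+\ell(t)+C\log(s+t), \tag{13}$$

where $C$ depends only on $c,d,p$ and an upper bound for $\ell(1)$.

The function $\hat Q$ is positive and radially decreasing [12], and it satisfies (12). By Hammersley's extension of the subadditive lemma [21], inequality (13) implies that $\ell(t)/t$ converges. So the limit (5) exists and is finite.

To show $a>0$, let $N(y)=\int\hat Q\,e^{y\min(|k|,M)}dk$. The weight is submultiplicative, so splitting at $|k|=r$ gives

$$N(y)\le e^{yr}N(0)+\frac{g}{Dr^2}N(y)^p.$$

Choose $r$ large. By continuity, $N(y)<2N(0)$ as long as $1\le e^{yr}\le3/2$, for every $M$. Letting $M\to\infty$ gives $a>0$.

### B. Construction of the solitons

The translate $Q_\zeta=Q(\cdot-\zeta)$ is holomorphic in $\zeta$ for $|\operatorname{Im}\zeta|<a$, with values in every $H^s$. We seek $(U,\alpha)\in Y\times\mathbb C^d$ with

$$U=K_\varepsilon(U^p+\alpha\cdot\nabla Q_\zeta),\qquad \int w_\varepsilon^nU\,\nabla Q_\zeta=0. \tag{14}$$

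By (11), this system has a limit as $\varepsilon\to0$, which is solved by $(Q_\zeta,0)$. The linearization there is

$$\mathcal T_\zeta(h,\alpha)=\Big(h-gR_0(pQ_\zeta^{p-1}h+\alpha\cdot\nabla Q_\zeta),\ g\!\int h\nabla Q_\zeta\Big).$$

It is the identity plus a compact operator. For real $\zeta$ it is injective, by the description of $\ker\mathcal L_0$, and hence invertible.

Real shifts of $\zeta$ conjugate $\mathcal T_\zeta$ by isometries. The symmetric functions of any isolated group of its eigenvalues are therefore holomorphic and constant in real directions, hence constant. This is the Aguilar–Combes argument [22]. It follows that $\mathcal T_\zeta$ is invertible throughout the tube, uniformly for $|\operatorname{Im}\zeta|\le a'<a$.

For small $\varepsilon$, the contraction principle gives a solution $(U_\zeta,\alpha(\zeta))$ of (14). It is unique in a ball of fixed radius about $(Q_\zeta,0)$, holomorphic in $\zeta$, and converges to $(Q_\zeta,0)$ uniformly in the smaller tube.

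By uniqueness, the solution is real for real $\zeta$, and $\alpha$ is $\varepsilon\mathbb Z^d$-periodic and equivariant under the symmetries in (C). In particular $\alpha_j$ is odd in $\zeta_j$, so it vanishes on the planes $\zeta_j=0$ and $\zeta_j=\varepsilon/2$. Hence $U=U_{\varepsilon\xi}$ solves $U=K_\varepsilon U^p$ and has the stated symmetry. Its negative part is $o(1)$ in $L^\infty$, and testing the equation against this part shows that it vanishes. This gives the soliton $u_\xi$.

Shifting contours bounds the Fourier coefficient of $\alpha$ with index $l\in\mathbb Z^d$ by $Ce^{-2\pi a'|l|/\varepsilon}$. Apart from $l=\pm e_j$, every index that occurs in $\alpha_j$ has $|l|\ge\sqrt2$. Thus, for real $\zeta$,

$$\partial_j\alpha_j=\gamma\cos\frac{2\pi\zeta_j}{\varepsilon}+O\big(\varepsilon^{-1}e^{-2\sqrt2\pi a'/\varepsilon}\big),\qquad |\gamma|\le C\varepsilon^{-1}e^{-2\pi a'/\varepsilon}, \tag{15}$$

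where $\gamma=\gamma(\varepsilon)$ is real and independent of $j$.

### C. The small eigenvalues

At $u_\xi$, the operator $\varepsilon^{-2}L_+$ is similar to $w_\varepsilon^{-2}\mathcal L$, where $\mathcal L=R_\varepsilon^{-1}-pw_\varepsilon^nU^{p-1}$. For large fixed $t$, (11) gives

$$(w_\varepsilon^{-2}\mathcal L+t)^{-1}=(1-pK_\varepsilon U^{p-1}+tR_\varepsilon w_\varepsilon^2)^{-1}R_\varepsilon w_\varepsilon^2\longrightarrow(\mathcal L_0+t)^{-1}$$

in norm on $Y$. These resolvents map $L^2$ into $Y$, so their nonzero spectra on the two spaces agree.

Consequently, the spectrum below some $c>0$ consists of one eigenvalue with a negative limit and $d$ eigenvalues $\Lambda_j=\varepsilon^{-2}\lambda_j\to0$. Convergence of the spectral projections gives one of the latter in each stated parity class, with eigenfunction $h_j\to\partial_jQ$ in $Y$.

Differentiating (14) at $\zeta=\varepsilon\xi$ gives

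$$\mathcal L\,\partial_{\zeta_j}U_\zeta=(\partial_j\alpha_j)\,w_\varepsilon^n\,\partial_jQ_\zeta.$$

By Cauchy's estimate, $\partial_{\zeta_j}U_\zeta\to-\partial_jQ$ in $Y$. Pairing with $h_j$ yields

$$\Lambda_j=-(g+o(1))\,\partial_j\alpha_j(\varepsilon\xi). \tag{16}$$

Equations (15) and (16) give the upper bound in (6). The sign and the lower bound will come from Lemma 5, once we know that $u_0$ is pinned.

### D. Identification of the ground state

Let $\tilde U$ be the rescaling of any pinned ground state. For a rescaled solution $U$, the rescaled quotient $J$ equals $(\int w_\varepsilon^nU^n)^{1-2/n}$. Sobolev's inequality and minimality give

$$c\le\int w_\varepsilon^n\tilde U^n\le\int w_\varepsilon^nU_0^n=g\int Q^n+o(1).$$

So $\tilde U$ is bounded in $H^1$, and also in $L^\infty$ by Moser iteration, the exponent being subcritical.

By (11), $\bar U:=gR_0\tilde U^p=\tilde U+o(1)$ in $Y$. Both $\int(D|\nabla\bar U|^2+\bar U^2)$ and $g\int\bar U^n$ equal $\int w_\varepsilon^n\tilde U^n+o(1)$. Hence $\bar U$ is a minimizing family for the homogeneous quotient, with the limiting normalization of $Q$.

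By concentration compactness and uniqueness of $Q$, the family approaches the translates of $Q$ in $H^1$. It is even and bounded in $H^2$, so $\bar U\to Q$ in $Y$. Being even, $\tilde U$ satisfies (14) with $\zeta=0$ and $\alpha=0$. Local uniqueness gives $\tilde U=U_0$. Thus $u_0$ is pinned, and by Theorem 1 it is the unique ground state modulo $\Gamma=\mathbb Z^d$.

### E. The lower bound

Let $\Phi=\widehat{w_\varepsilon U_0}>0$. We first show that for every $\delta>0$ and all sufficiently small $\varepsilon$,

$$\Phi(k)\ge c_\delta\,e^{-(a+\delta)|k|}\qquad\text{for all }k. \tag{17}$$

In the original variables, $H-\mu$ acts on each Fourier fiber $\ell^2(k+2\pi\mathbb Z^d)$ as a positive definite matrix with nonpositive off-diagonal entries. Its inverse therefore has nonnegative entries. The trial function $we^{ik\cdot x}$ has quadratic form $|k|^2+\varepsilon^2$ and coefficient $\langle w\rangle$ at $k$. By Cauchy–Schwarz, the diagonal entry of the inverse at $k$ is at least $\langle w\rangle^2/(|k|^2+\varepsilon^2)$. After rescaling, $\Phi$ satisfies (12) with $c=\langle w\rangle^2$.

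Moreover, $\Phi^{*p}\to\langle w^p\rangle\widehat{Q^p}$ locally uniformly, and $\widehat{Q^p}\ge\hat Q/g$. So on any fixed ball, $\Phi\ge c'\hat Q$ for small $\varepsilon$, with $c'$ independent of the ball. Iterating (13) gives

$$\frac{\ell(2^jr)}{2^jr}\le\frac{\ell(r)+C\log r}{r},\qquad r\ge2,$$

uniformly in $\varepsilon$. Choose first $r_0$ large and then $\varepsilon$ small. The right side is then at most $a+\delta$ for all $r\in[r_0,2r_0]$, which proves (17).

We now apply Lemma 5 in the variable $X$, to the eigenfunction $f=w_\varepsilon h_1$ at $\xi=0$. Write $\hat f=i\Phi\theta$ and $T=\pi/\varepsilon$. The rescaled measure $\nu$ has an atom of mass $\varepsilon^{-2}\nu(\{2\pi e_1\})$ at $2Te_1$. Hence

$$I_n(0)+I_2(2Te_1)\le C\Lambda_1. \tag{18}$$

The first term makes $\theta$ almost additive, and the second makes it almost vanish near $Te_1$. We show that these two properties force $\theta$ to be small near $e_1$.

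Let $(\kappa_1,\dots,\kappa_n)$ be uniformly distributed on $\{\sum\kappa_i=0,\ |\kappa_i|\le1\}$. All the $\kappa_i$ have the same bounded even density. Define the odd function

$$\Theta(t)=\mathbb E\,\theta(te_1+\kappa_1).$$

For $s,t\ge0$ with $s+t\le T$, consider in $I_n(0)$ the momenta

$$se_1+\kappa_1,\quad te_1+\kappa_2,\quad -(s+t)e_1+\kappa_3,\quad \kappa_4,\ \dots,\ \kappa_n.$$

In $I_2(2Te_1)$, consider the momenta $Te_1\pm\kappa_1$. In both cases (17) bounds the product of the weights below by $c_\delta e^{-2(a+\delta)T}$. Jensen's inequality and (18) give

$$|\Theta(s)+\Theta(t)-\Theta(s+t)|\le\eta,\qquad|\Theta(T)|\le\eta,\qquad \eta^2=C_\delta\Lambda_1e^{2(a+\delta)T}.$$

Take $N=\lfloor T\rfloor$ and $t_0=T/N$. Summing the first inequality gives $|N\Theta(t_0)-\Theta(T)|\le(N-1)\eta$. Therefore $|\Theta(t_0)|\le\eta$.

On the other hand, (11) shows that $f\to\langle w\rangle\partial_1Q$ and $w_\varepsilon U_0\to\langle w\rangle Q$ in $H^{-1/2}$. Since $\Phi$ is locally bounded below, $\theta(k)\to k\cdot e_1$ in $L^2_{\rm loc}$. As $t_0\to1$, we get $\Theta(t_0)\to1$. Thus $\eta\ge\frac12$ for small $\varepsilon$, that is,

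$$\Lambda_1\big|_{\xi=0}\ge c_\delta\,e^{-2\pi(a+\delta)/\varepsilon}. \tag{19}$$

Choose $a'$ and $\delta$ with $\sqrt2\,a'>a+\delta$. By (16) and (19), $\gamma$ is negative and the remainder in (15) is $o(|\gamma|)$. Since $a'\uparrow a$ and $\delta\downarrow0$ are arbitrary,

$$|\gamma|=e^{-(2\pi a+o(1))/\varepsilon}.$$

Substituting into (15) and (16) proves (6) for every $\xi$.

### F. The drift rate

Restrict to the parity class of $f_j$, and take $\|f_j\|_2=1$. We have $L_+\ge c\varepsilon^2$ on $f_j^\perp$. The argument of Section VI C, applied to $L_-$, gives $L_-\ge c\varepsilon^2$ on this class. Also $(L_-f_j,f_j)\le C\varepsilon^2$, because $L_--L_+=O(\varepsilon^2)$. Hence $C_j\asymp\varepsilon^2$.

The quotient in (4) equals $C_j\lambda_j$ at $f_j$. A real unit vector $f$ with no larger quotient satisfies $\lambda_j\le(L_+f,f)\le C|\lambda_j|$. Since $\lambda_j=o(\varepsilon^2)$, this forces $f=\pm f_j+o(1)$ in $L^2$. The denominator in (4) is then $(1+o(1))/C_j$, and (7) follows. ∎

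## VII. Examples

*Sinusoidal lattices.* The square lattice $\frac{V_0}2(\cos^22\pi x+\cos^22\pi y)$ of [1] reduces to (2) after a translation, a dilation and the subtraction of a constant. All four results apply for every $V_0>0$. For wide solitons, the number of unstable drift directions is zero at a minimum, one at a saddle and two at a maximum.

*Quasicrystals and defects.* The potential $-V_0|\sum_je^{iq_j\cdot x}|^2$ with $V_0>0$ is of positive type whenever the differences $q_i-q_j$ span $\mathbb R^d$. This covers Penrose lattices with the sign opposite to that simulated in [1]. An attractive Gaussian waveguide at the origin may be added to any lattice of positive type. Theorems 1 and 2 apply to all of these.

*Secondary minima.* Let $V=-v_1\cos2\pi x-v_2\cos4\pi x$ with $4v_2>v_1>0$. Then $x=\frac12$ is a nondegenerate local minimum, yet the wide soliton centered there is unstable by (6). So the conclusions for global minima do not extend to all local minima.

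## VIII. Final remarks

For lattices of positive type, the spectral condition need not be checked numerically for energy minimizers, or for any one-dimensional ground state. For wide solitons under (C), the sign rule holds at every depth, with no genericity assumption. Positivity of coefficients has been used before to show that splitting constants of certain planar maps do not vanish [23]. Here positivity is applied to the exact second variation, so the argument also works in higher dimensions.

Several questions remain. We have treated maxima and saddles only for wide solitons, and we have not found the prefactor in (6). For $d\ge2$ we have not excluded an even kernel at a pinned soliton that is already linearly unstable. We have not determined the sign of the slope along the whole ground state branch. Finally, the Fourier arguments require $\sigma$ to be an integer.
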